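\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title{The two-kernel Hardy--Littlewood inequality\\ by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dan, Guo and Wang proved that $\|F\|_{A_\alpha^{2\alpha}}\le\|F\|_{A_\beta^{2\beta}}$ for $1\le\beta\le\alpha$ when $F$ has no zeros and $F^\alpha$ is a linear combination of two reproducing kernels. We prove their theorem in full, with its equality cases, by two applications of the Cauchy--Schwarz inequality: one in $A^2_\beta$ and one on the interval $[0,1]$.
\end{abstract}

\section{The theorem}

Let $d\mu=\pi^{-1}(1-|z|^2)^{-2}\,dA$ be the M\"obius invariant measure on the unit disc $\D$, where $dA$ is area measure. For $s>1$, the Bergman space $A^p_s$ consists of the holomorphic functions $f$ on $\D$ with
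\[
\|f\|_{A^p_s}^p=(s-1)\int_\D|f(z)|^p(1-|z|^2)^s\,d\mu(z)<\infty .
\]
As usual, $A^2_1$ is the Hardy space $H^2$. For $s\ge1$ we write $\langle\cdot,\cdot\rangle_s$ and $\|\cdot\|_s$ for the inner product and norm of $A^2_s$. Its reproducing kernels are $K_{w,s}(z)=(1-\bar wz)^{-s}$, so that $\langle g,K_{w,s}\rangle_s=g(w)$.

Put $N_s(f)=\|f\|_{A_s^{2s}}$. If $F$ has no zeros in $\D$, we write $F=e^h$ with $h$ holomorphic and set $F^s=e^{sh}$. Then
\[
N_s(F)^{2s}=\|F^s\|_s^2 .
\]

\begin{theorem}[Dan, Guo and Wang {\cite[Theorem 1.1]{DGW}}]
Let $\alpha>1$, and let $F$ be holomorphic without zeros in $\D$. Suppose that
\[
F^\alpha=c_1K_{w_1,\alpha}+c_2K_{w_2,\alpha},\qquad c_1,c_2\in\C,\quad w_1,w_2\in\D .
\]
\begin{enumerate}
\item[\rm(a)] For $1\le\beta\le\alpha$ we have $N_\alpha(F)\le N_\beta(F)$. When $\beta<\alpha$, equality holds if and only if $F^\alpha=cK_{w,\alpha}$ for some $c\in\C$ and $w\in\D$.
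\item[\rm(b)] If $f=\eta F$ with $\eta$ inner, then $\|f\|_{A_\alpha^{2\alpha}}\le\|f\|_{H^2}$. Equality holds if and only if $f=cK_{w,1}$ for some $c\in\C$ and $w\in\D$.
\end{enumerate}
\end{theorem}

The exclusion of the trivial case $\beta=\alpha$ from the equality statement is implicit in \cite{DGW}.

\paragraph{Known results and proofs.}
The inequality in (b), for all $f\in H^2$, is due to Carleman \cite{Car} for $\alpha=2$ and to Burbea \cite{Bur} for integer $\alpha$. For real $\alpha$ it was conjectured by Pavlovi\'c and by Brevig, Ortega-Cerd\`a, Seip and Zhao; see \cite{BOSZ,Kul}. We know of two routes to the full Theorem.

The original proof \cite{DGW} projects $F^\beta$ onto the span of two kernels and differentiates a power of the norm of this projection with respect to $\beta$. The derivative is a logarithmic expression in a Gram matrix. Its sign is found by deforming that matrix to one of rank one, differentiating again, and applying a lemma based on Jensen's inequality.

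Kulikov \cite{Kul}, adapting a method of Nicola and Tilli \cite{NT}, later proved the much more general result that $N_s(f)$ is non-increasing in $s$ for every $f$. Extensions and treatments of the equality cases were given by Frank \cite{Fra}, by Kulikov, Nicola, Ortega-Cerd\`a and Tilli \cite{KNOT}, and by Brevig, Kulikov, Seip and Zlotnikov \cite{BKSZ}, who cover all $s>0$. This route rests on a differential inequality for the areas of the superlevel sets of $|f|^2(1-|z|^2)$. It needs the coarea formula, Green's theorem and the isoperimetric inequality in the hyperbolic plane. For the endpoint $\beta=1$, see also the recent work of Chen, Gui and Zhang \cite{CGZ}.

\paragraph{What is new.}
The contribution of this note is the proof. It compares the exponents $\beta$ and $\alpha$ in one step, through an elementary inequality between three numbers. There is no differentiation in the exponent, no logarithmic functional, and no use of level sets or isoperimetry. The argument is specific to the two-kernel hypothesis of the Theorem and does not reprove Kulikov's general result.

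We keep from \cite{DGW} the M\"obius normalization, the use of only two values of $F^\beta$, and the observation that $F^\alpha$ maps a segment onto a segment. The new idea is to finish with the integral device that FitzGerald and Horn \cite{FH} introduced for fractional entrywise powers of positive semidefinite matrices. The lemma below is a version of their $3\times3$ case that allows a complex entry; see \cite{GKR} for other complex versions. No result from these papers is assumed.

\section{The proof}

Let $\Omega=\C\setminus(-\infty,0]$. Powers of the numbers $1+u$ and $1+tu$ below are principal powers on $\Omega$.

\begin{lemma}
Let $r>1$ and $x,y>0$. If $1+u\in\Omega$, $|u|^2\le xy$ and $u\ne y$, then
\[
|(1+u)^r-1|^2<\big((1+x)^r-1\big)\big((1+y)^r-1\big).
\]
\end{lemma}

\begin{proof}
We have $2\re u\le2|u|\le2\sqrt{xy}\le x+y$, and equality throughout would force $u=x=y$. So $2\re u<x+y$, and expanding both sides gives
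\[
|1+tu|^2<(1+tx)(1+ty),\qquad 0<t\le1 .
\]
Since $1+tu$ stays in $\Omega$, it follows that
\[
|(1+u)^r-1|=\Big|\int_0^1ru(1+tu)^{r-1}dt\Big|
<\int_0^1\sqrt{rx(1+tx)^{r-1}}\,\sqrt{ry(1+ty)^{r-1}}\,dt .
\]
By Cauchy--Schwarz, the last integral is at most $\sqrt{(1+x)^r-1}\,\sqrt{(1+y)^r-1}$.
\end{proof}

\begin{proof}[Proof of the Theorem]
(a) Note that $F$ is bounded, so all norms below are finite. The function $F^\alpha$ is a multiple of $K_{w,\alpha}$ exactly when $F=CK_{w,1}$ for a constant $C$. In that case $N_s(F)=|C|(1-|w|^2)^{-1/2}$ for every $s\ge1$, and equality holds. It remains to prove strict inequality when $c_1c_2\ne0$, $w_1\ne w_2$ and $r:=\alpha/\beta>1$.

\smallskip
\emph{Step 1: normalization.}
Choose an automorphism $\varphi$ of $\D$ and $w\in(0,1)$ with $\varphi(0)=w_1$ and $\varphi(w)=w_2$. Replace $F$ by $(F\circ\varphi)\sqrt{\varphi'}$. By a change of variables, on the disc for $s>1$ and on the circle for $s=1$, this preserves every $N_s(F)$. The standard identity
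\[
|1-\overline{\varphi(a)}\varphi(z)|^2=|\varphi'(a)|\,|\varphi'(z)|\,|1-\bar az|^2
\]
shows that $(K_{\varphi(a),\alpha}\circ\varphi)(\varphi')^{\alpha/2}$ is a nonzero multiple of $K_{a,\alpha}$. So $F^\alpha$ is now a combination of $K_{0,\alpha}=1$ and $K_{w,\alpha}$ with nonzero coefficients. Dividing $F$ by $F(0)$, we may assume that
\begin{equation}\label{norm}
F=e^h,\qquad h(0)=0,\qquad F^\alpha=1+c\,(K_{w,\alpha}-1),\qquad c\ne0,1 .
\end{equation}

\smallskip
\emph{Step 2: three numbers.}
Put
\[
x=\|F^\beta-1\|_\beta^2,\qquad y=\|K_{w,\beta}-1\|_\beta^2,\qquad
u=\langle F^\beta-1,\,K_{w,\beta}-1\rangle_\beta .
\]
Then $x,y>0$, and $|u|^2\le xy$ by Cauchy--Schwarz. Functions vanishing at $0$ are orthogonal to $1$, so
\[
1+x=\|F^\beta\|_\beta^2,\qquad 1+y=(1-w^2)^{-\beta},\qquad 1+u=F^\beta(w).
\]
In the same way $Y:=\|K_{w,\alpha}-1\|_\alpha^2=(1-w^2)^{-\alpha}-1$, and hence by \eqref{norm}
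\begin{equation}\label{alpha}
Y=(1+y)^r-1,\qquad F^\alpha(w)=1+cY,\qquad \|F^\alpha\|_\alpha^2=1+|c|^2Y .
\end{equation}

\smallskip
\emph{Step 3: the branch.}
By \eqref{norm}, $F^\alpha$ maps $[0,w]$ onto a straight segment that starts at $1$ and does not contain $0$. Such a segment lies in $\Omega$. Since $h(0)=0$, continuity gives $|\alpha\im h|<\pi$ on $[0,w]$, and therefore $|\beta\im h(w)|<\pi$. Thus $1+u=e^{\beta h(w)}$ lies in $\Omega$, and its principal $r$-th power is
\[
(1+u)^r=e^{\alpha h(w)}=1+cY .
\]
In particular $u\ne y$, because $c\ne1$.

\smallskip
\emph{Step 4: conclusion.}
The Lemma now gives $|c|^2Y^2<\big((1+x)^r-1\big)Y$. Dividing by $Y>0$ and using \eqref{alpha}, we obtain
\[
N_\alpha(F)^{2\alpha}=1+|c|^2Y<(1+x)^r=N_\beta(F)^{2\alpha}.
\]
This proves (a).

\medskip
(b) Since $|\eta|\le1$ in $\D$ and $|\eta|=1$ almost everywhere on the circle, part (a) with $\beta=1$ gives
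\[
N_\alpha(f)\le N_\alpha(F)\le\|F\|_{H^2}=\|f\|_{H^2}.
\]
The first inequality is strict unless $\eta$ is constant, by the maximum principle. The second is strict unless $F$ is a multiple of some $K_{w,1}$, by (a). So equality forces $f=cK_{w,1}$. Conversely, we saw at the start of the proof that $N_s(cK_{w,1})$ does not depend on $s$.
\end{proof}

\section{A remark on the derivative formula}

This section is not used above. The other principal result of \cite{DGW}, their Theorem 2.4, is a formula for $\frac{d}{ds}N_s(F)$, obtained there from Stokes' theorem and a residue calculation. It too follows from the reproducing property.

Let $F=e^h$ be holomorphic and without zeros near $\overline\D$, and suppose that $F^\alpha=\sum_{j=1}^kc_jK_{w_j,\alpha}$ for some $\alpha>1$. The function $M(s)=\|F^s\|_s^2$ is differentiable for $s>1$, by dominated convergence. The quantity
\[
\Big\|F^s-\sum_jc_jK_{w_j,s}\Big\|_s^2
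=M(s)-2\re\sum_j\bar c_je^{sh(w_j)}+\sum_{i,j}c_i\bar c_j(1-\bar w_iw_j)^{-s}
\]
is nonnegative and vanishes at $s=\alpha$, so its derivative vanishes there. Put $a_{ij}=c_i\bar c_j(1-\bar w_iw_j)^{-\alpha}$. Since $\bar c_jF^\alpha(w_j)=\sum_ia_{ij}$ and $\overline{a_{ij}}=a_{ji}$, we get
\[
M'(\alpha)=\sum_{i,j}a_{ij}\Big(\overline{h(w_i)}+h(w_j)+\Log(1-\bar w_iw_j)\Big),
\]
where $\Log$ is the principal logarithm. As $N_s(F)=M(s)^{1/(2s)}$ and $M(\alpha)=\sum_{i,j}a_{ij}$, this yields their formula:
\[
\frac{d}{ds}N_s(F)\Big|_{s=\alpha}
=\frac{N_\alpha(F)^{1-2\alpha}}{2\alpha}\sum_{i,j}a_{ij}
\Big(\overline{h(w_i)}+h(w_j)+\Log(1-\bar w_iw_j)-2\log N_\alpha(F)\Big).
\]

\end{document}
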